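# A short proof that virtual 2-vector bundles represent $K(\mathcal V)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the representability theorem of Baas, Dundas and Rognes for 2-vector bundles and virtual 2-vector bundles, with their original equivalence relation. A universal bundle is given by one formula. Homotopy invariance follows by deleting a closed set from all charts but one. The virtual statement follows by pulling back the plus construction.

## 1. Introduction

### 1.1 Definitions and statement

We use the definitions of [BDR]. Matrices of finite-dimensional complex vector spaces, or of vector bundles, are multiplied using $\oplus$ and $\otimes$. We suppress the canonical associativity and unit isomorphisms. A square matrix is *weakly invertible* if its matrix of dimensions has determinant $\pm1$.

A rank $n$ *cocycle* on a poset consists of weakly invertible $n\times n$ matrices $E^{\alpha\beta}$ for $\alpha<\beta$, and isomorphisms $\phi^{\alpha\beta\gamma}:E^{\alpha\beta}E^{\beta\gamma}\to E^{\alpha\gamma}$ for $\alpha<\beta<\gamma$, such that
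$$\phi^{\alpha\gamma\delta}\circ(\phi^{\alpha\beta\gamma}\cdot1)=\phi^{\alpha\beta\delta}\circ(1\cdot\phi^{\beta\gamma\delta}).\tag{1}$$
For repeated indices, $E^{\alpha\alpha}$ is the identity matrix and $\phi$ is the unit isomorphism. Cocycles then pull back along order-preserving maps.

An *ordered cover* of a space $Y$ is an open cover $(U_\alpha)$ indexed by a poset, in which the indices of any two intersecting sets are comparable. Write $U_{\alpha_0\dots\alpha_p}$ for intersections. A *charted 2-vector bundle* is an ordered cover together with a cocycle of vector bundles, with $E^{\alpha\beta}$ defined over $U_{\alpha\beta}$ and $\phi^{\alpha\beta\gamma}$ over $U_{\alpha\beta\gamma}$. Two of these are *equivalent* if they are linked by a finite chain of the following moves and their inverses.

* **Refinement.** Pull back to an ordered cover $(U'_\alpha)$ along an order-preserving *carrier* $\kappa$ with $U'_\alpha\subset U_{\kappa(\alpha)}$.
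* **Change of trivializations** from $(E,\phi)$ to $(F,\psi)$ on the same cover. This consists of weakly invertible matrices $T^\alpha$ over $U_\alpha$ and isomorphisms $\tau^{\alpha\beta}:F^{\alpha\beta}T^\beta\to T^\alpha E^{\alpha\beta}$ with
$$\tau^{\alpha\gamma}\circ(\psi^{\alpha\beta\gamma}\cdot1)=(1\cdot\phi^{\alpha\beta\gamma})\circ(\tau^{\alpha\beta}\cdot1)\circ(1\cdot\tau^{\beta\gamma}).\tag{2}$$

Let $2\mathrm{Vect}_n(Y)$ be the set of equivalence classes of rank $n$. Let $2\mathrm{Vect}(Y)$ be the set of classes of arbitrary rank, where the rank may vary between components. The Whitney sum of bundles on a common cover is their block sum. The Grothendieck group $\mathrm{Gr}(2\mathrm{Vect}(Y))$ is the abelian group generated by the equivalence classes, with relations $[E\oplus F]=[E]+[F]$.

Let $B_pGL_n(\mathcal V)$ be the topological groupoid of cocycles on $[p]=\{0<\dots<p\}$ whose entries are standard spaces $\mathbb C^d$ and whose $\phi$ are unitary. Its morphisms are the unitary isomorphisms of cocycles. These groupoids form a simplicial category $BGL_n(\mathcal V)$. Block sum makes the disjoint union of the realizations a topological monoid, and
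$$K(\mathcal V)=\Omega B\Big(\coprod_{n\ge0}|BGL_n(\mathcal V)|\Big).$$

A map is *acyclic* if its homotopy fibres have the integral homology of a point. An *acyclic fibration* is an acyclic Serre fibration. No condition is placed on its total space.

**Theorem** ([BDR, Theorems 4.5 and 4.10]). *Let $X$ be a finite CW complex.*

**(A)** *There are natural bijections*
$$2\mathrm{Vect}_n(X)\cong[X,|BGL_n(\mathcal V)|],\qquad 2\mathrm{Vect}(X)\cong\Big[X,\coprod_n|BGL_n(\mathcal V)|\Big].$$

**(B)** *There is a natural group isomorphism*
$$\operatorname*{colim}_{a:Y\to X}\mathrm{Gr}(2\mathrm{Vect}(Y))\cong[X,K(\mathcal V)],$$
*where $a$ ranges over the acyclic fibrations over $X$. For $a=\mathrm{id}$ it extends the canonical homomorphism $2\mathrm{Vect}(X)\to[X,K(\mathcal V)]$ given by (A).*

### 1.2 Earlier work

The paper [BDR] sketches (A). It states (B) without proof, referring to Karoubi's analogue for rings [K, III.3.11]. Lind [Li] later proved an analogue of (B) for ring spectra.

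The closest complete proof of (A) that I know is due to Baas, Bökstedt and Kro [BBK]. They treat all good topological 2-categories and all bases of CW type, and classify bundles up to *concordance*. Their proof occupies four technical sections. It develops a topological Kan condition, gluing and exact sequences for concordance classes, and a replacement by the small object argument. Whether concordance agrees with the equivalence relation above is left as an expectation at the end of §2 of their arXiv version.

Baković and Jurčo [BJ] obtain a variant using classifying topoi. General representability theorems for concordance classes of ∞-sheaves are proved in [BBP] and [P].

The separate conjecture $K(\mathcal V)\simeq K(ku)$ of [BDR] was proved in [BDRR]. It is neither used nor reproved here.

### 1.3 What is new

The contribution is a direct proof of both (A) and (B) with the original equivalence relation. It uses no Kan conditions, fibrant replacement of simplicial spaces, sheaf theory, good covers or simplicial approximation. There are three simplifications.

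1. Every bundle shares one explicit refinement with a pullback of a universal bundle (Proposition 2).
2. Over a compact base, a concordance can be replaced by finitely many refinements (Proposition 3). The argument inverts no gluing matrix. It supplies the passage from concordance to equivalence left open in [BBK].
3. Part (B) needs no classification of bundles over the spaces $Y$, to which (A) does not apply. Two bundles with the same $K$-theory class are stably pulled back from one bundle on one acyclic fibration.

Several ingredients are borrowed. Classifying maps built from partitions of unity go back to Milnor and Segal [S1]. The subdivision in §2 appears in tom Dieck [tD]. Its last-vertex form appears in Wang [W], who credits Goette. Moving a graph one patch at a time is classical for ordinary bundles; see [D]. Pulling back the plus construction follows Karoubi [K], and the permutation argument in Lemma 6 is a standard form of Whitehead's lemma.

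### 1.4 Standard facts used

We use that open subsets of CW complexes are paracompact, and that a vector bundle over a paracompact space embeds in the trivial bundle with fibre $\mathbb C^\infty$. Realizations and their products are formed in compactly generated spaces. We also use the following general results, but no result of [BDR] or [BBK].

**(F1) Realization** [S2, Appendix A]. A simplicial space $Z$ is *good* if its degeneracies are closed cofibrations. In that case the projection $q:\|Z\|\to|Z|$ from the fat realization, formed using face maps only, is a homotopy equivalence. Realization of good simplicial spaces preserves levelwise homotopy equivalences and CW homotopy type.

Goodness is automatic if each $Z_p$ is locally equiconnected. Manifolds and CW complexes have this property. It is preserved by disjoint unions, finite products, sequential unions along closed cofibrations, and realization [DE], [Le].

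**(F2) Acyclic maps** [HH]. Let $a:Y\to X$ be a map of connected spaces of CW type. It is acyclic if and only if it induces isomorphisms on homology with all local coefficients from $X$. Suppose $a$ is acyclic and no fundamental group of $T$ has a nontrivial perfect subgroup. Then $a^*:[X,T]\to[Y,T]$ is bijective.

Every connected space $Y$ of CW type has a plus construction: an acyclic cofibration $Y\to Y^+$ such that $\pi_1Y^+$ has no nontrivial perfect subgroup.

**(F3) Group completion** [MS], [RW]. Let $M=\coprod_{n\ge0}M_n$ be a homotopy commutative graded topological monoid, with each $M_n$ connected of CW type and $M_0$ a point. Let $\iota:M\to\Omega BM$ be the canonical H-map. Form the telescope $\operatorname{Tel}M_n$ using multiplication by a point of $M_1$. The comparison map from $\operatorname{Tel}M_n$ to the identity component of $\Omega BM$ is acyclic. Its restriction to $M_n$ is homotopic to the translate $\iota-n$.

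## 2. Bundles with values in a simplicial space

Let $Z$ be a simplicial space. An ordered cover of $Y$ has a nerve $U_\bullet$, with
$$U_p=\coprod_{\alpha_0\le\dots\le\alpha_p}U_{\alpha_0\dots\alpha_p}.$$
As in [BBK], a *$Z$-bundle* is an ordered cover together with a simplicial map $g:U_\bullet\to Z$. Such bundles can be pulled back and refined. Write $g\approx g'$ if they are linked by a finite zigzag of refinements.

### The classifying map

Let $Y$ be paracompact. Choose a locally finite partition of unity $\lambda$ with $\operatorname{supp}\lambda_\alpha\subset U_\alpha$. Define $f_{g,\lambda}:Y\to\|Z\|$ by
$$f_{g,\lambda}(y)=\big[\,g_{\alpha_0\dots\alpha_p}(y);\ \lambda_{\alpha_0}(y),\dots,\lambda_{\alpha_p}(y)\,\big].$$
Here $\alpha_0<\dots<\alpha_p$ is any chain with $y\in U_{\alpha_0\dots\alpha_p}$ that includes all $\alpha$ with $\lambda_\alpha(y)>0$. The face identifications make the choice irrelevant. One chain serves for all points near $y$, so the map is continuous. Put
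$$c(g)=[q\circ f_{g,\lambda}]\in[Y,|Z|].$$

Linear interpolation shows that $c(g)$ is independent of $\lambda$, and hence natural in $Y$. It is also invariant under refinement. Indeed, if $\kappa$ is a carrier and $\lambda'$ is subordinate to the finer cover, then $qf_{\kappa^*g,\lambda'}=qf_{g,\lambda}$ for $\lambda_\alpha=\sum_{\kappa(\beta)=\alpha}\lambda'_\beta$.

### The universal bundle

Let $t=(t_\alpha)$ be a finitely supported family of nonnegative numbers with sum $1$. A *top set* of $t$ is a nonempty set of the form $\{\alpha:t_\alpha>r\}$ with $r\ge0$. The top sets form a nonempty chain under inclusion.

For a locally finite partition of unity $\lambda$ on $Y$ and a finite nonempty set $S$ of indices, put
$$W_S=\{y: S\text{ is a top set of }\lambda(y)\}=\Big\{y:\min_{\alpha\in S}\lambda_\alpha(y)>\max_{\beta\notin S}\lambda_\beta(y)\Big\},$$
where an empty maximum is $0$. The nonempty $W_S$, ordered by inclusion of the sets $S$, form an ordered cover of $Y$. On $W_S$ we have $\lambda_\alpha>0$ for all $\alpha\in S$.

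**Lemma 1.** *Finitely many ordered covers of a paracompact space have a common ordered refinement.*

*Proof.* Take $\lambda$ indexed by the product of the index sets and subordinate to the corresponding intersections. If $W_S\ne\emptyset$, the $i$-th projection of $S$ is a chain. Sending $S$ to the largest element of that chain is a carrier to the $i$-th cover. ∎

For $k\ge1$, let $V_k\subset\|Z\|$ consist of the points $[z;t]$, with $(z,t)\in Z_p\times\Delta^p$, for which $t$ has a top set with $k$ elements. Let $v_k(t)\in[p]$ be the largest element of that set. For $k_0\le\dots\le k_r$ define
$$u_{k_0\dots k_r}:V_{k_0\dots k_r}\to Z_r,\qquad [z;t]\mapsto\big(v_{k_0}(t),\dots,v_{k_r}(t)\big)^*z.\tag{3}$$
The tuple is an order-preserving map $[r]\to[p]$, because top sets are nested.

Inserting a zero coordinate in $t$ only relabels its top sets, so these definitions respect the face identifications. The preimage of $V_k$ in $Z_p\times\Delta^p$ is open, and $v_k$ is locally constant on it. Hence $(V_k)$ is an ordered open cover and the maps (3) are continuous. They commute with simplicial operators, so $u$ is a $Z$-bundle on $\|Z\|$.

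**Proposition 2.** *Let $Y$ be paracompact.*

*(a) Every $Z$-bundle $g$ on $Y$ satisfies $g\approx f_{g,\lambda}^*u$.*

*(b) Every map $f:Y\to\|Z\|$ satisfies $c(f^*u)=[qf]$.*

*Proof.* (a) The cover $(W_S)$ refines the cover of $g$ by the carrier $S\mapsto\max S$. It refines the cover of $f_{g,\lambda}^*u$ by the carrier $S\mapsto|S|$. By (3), both refined bundles are given on $W_{S_0\dots S_r}$ by $g_{\max S_0,\dots,\max S_r}$.

(b) Choose $\lambda$ subordinate to $(f^{-1}V_k)$. Let $\varepsilon_i$ denote the vertices of a standard simplex. If $f(y)=[z;t]$, then in $|Z|$ we have
$$qf_{f^*u,\lambda}(y)=\Big[z;\ \sum_k\lambda_k(y)\,\varepsilon_{v_k(t)}\Big].$$
Join this point to $[z;t]$ by the straight line in the simplex. Locally on $Y$, this homotopy factors through a map
$$V_{k_0\dots k_r}\times\Delta^r\times[0,1]\to|Z|,\qquad([z;t],w,s)\mapsto\Big[z;\ (1-s)t+s\sum_iw_i\,\varepsilon_{v_{k_i}(t)}\Big].$$
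That map is well defined and continuous for the same reasons as (3), since a product with $\Delta^r\times[0,1]$ preserves quotient maps. ∎

### Homotopy invariance

**Proposition 3.** *Suppose that $Z_0$ is a point and $X$ is compact Hausdorff. For any $Z$-bundle $g$ on $X\times[0,1]$, the restrictions to the two ends satisfy $g|_0\approx g|_1$.*

*Proof.* For a map $h:X\to[0,1]$, let $g|_h$ be the pullback of $g$ along the graph of $h$.

Suppose first that $h=h'$ outside a closed set $C$, and that over $C$ both graphs lie in a single chart $U_\alpha$. In both $g|_h$ and $g|_{h'}$, delete $C$ from every chart except the one indexed by $\alpha$. That chart contains $C$, so in each case we obtain a refinement.

The two refinements have the same cover. Any intersection of distinct charts misses $C$, so their data agree on it. A single chart carries no data, because $Z_0$ is a point. Thus the two refinements are equal, and $g|_h\approx g|_{h'}$.

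By compactness there are an integer $N$ and a partition of unity $\rho_1,\dots,\rho_m$ on $X$ such that every set $\operatorname{supp}\rho_j\times[i/N,(i+1)/N]$, for $0\le i<N$, lies in a chart. Put
$$h_{i,j}=(i+\rho_1+\dots+\rho_j)/N.$$
The first case applies to $h_{i,j-1}$ and $h_{i,j}$ with $C=\operatorname{supp}\rho_j$. Since $h_{i,m}=h_{i+1,0}$, these finitely many steps lead from the constant function $0$ to the constant function $1$. ∎

## 3. Proof of (A)

Let $Z^n_p$ be the space of rank $n$ cocycles on $[p]$ whose entries are finite-dimensional subspaces of $\mathbb C^\infty$. The identity matrix uses the standard line $\mathbb C\subset\mathbb C^\infty$.

To specify the topology, fix the dimensions $D=(d^{\alpha\beta}_{ij})_{\alpha<\beta}$ of all entries of a cocycle. Let $O'_D$ be the space of cocycles with the corresponding standard entries $\mathbb C^d$, and let $O_D\subset O'_D$ consist of the unitary ones. Let $G_D=\prod U(d^{\alpha\beta}_{ij})$. Let $\mathrm{St}_D$ be the corresponding product of Stiefel spaces of orthonormal frames in $\mathbb C^\infty$. Then
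$$Z^n_p=\coprod_D(O'_D\times\mathrm{St}_D)/G_D.$$

Pullback of cocycles makes $Z^n$ a simplicial space, and $Z^n_0$ is a point. Put $M_n=|Z^n|$. Block sum makes $M=\coprod_nM_n$ a topological monoid.

**Lemma 4.** *Each $Z^n$ is good. The monoids $M$ and $\coprod_n|BGL_n(\mathcal V)|$ have CW type and are linked by rank-preserving monoid maps that are homotopy equivalences.*

*Proof.* By (1), a point of $O'_D$ amounts to an arbitrary choice of isomorphisms
$$E^{\alpha,\alpha+1}\cdots E^{\beta-1,\beta}\to E^{\alpha\beta}\qquad(\beta-\alpha\ge2).$$
So $O_D\subset O'_D$ is a product of inclusions $U(d)\subset GL_d(\mathbb C)$, and is a homotopy equivalence.

The groupoid $B_pGL_n(\mathcal V)$ is the disjoint union of the action groupoids of $G_D$ on $O_D$. Consider
$$|B_pGL_n(\mathcal V)|=\coprod_D\frac{O_D\times EG_D}{G_D}\ \longleftarrow\ \coprod_D\frac{O_D\times\mathrm{St}_D\times EG_D}{G_D}\ \longrightarrow\ Z^n_p.$$
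The middle term is the classifying space of the groupoid of unitary cocycles equipped with isometric embeddings of their entries in $\mathbb C^\infty$. The left map forgets the embeddings, and the right map takes their images. Both maps are therefore simplicial and preserve block sums.

The spaces $\mathrm{St}_D$ and $EG_D$ are contractible. So both maps come from maps of principal $G_D$-bundles that are equivalences on total spaces, and hence are weak equivalences.

The first two terms are realizations of nerves whose terms are disjoint unions of products of manifolds and Stiefel spaces. Each summand of the third is a sequential union of manifolds along closed smooth embeddings. All three terms therefore have CW type and are locally equiconnected. Now apply (F1). ∎

From now on we use $M_n$ in place of $|BGL_n(\mathcal V)|$, and $K=\Omega BM$ in place of $K(\mathcal V)$.

A $Z^n$-bundle is a charted 2-vector bundle whose gluing bundles have their entries embedded in the trivial bundle with fibre $\mathbb C^\infty$. Over a CW complex, every charted bundle is isomorphic to such an *embedded form*. Simply embed each $E^{\alpha\beta}_{ij}$ separately and transport $\phi$; no compatibility between the embeddings is required. An isomorphism of cocycles is a change of trivializations with $T^\alpha=1$.

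**Lemma 5.** *If two $Z^n$-bundles $g,g'$ on a CW complex $Y$ differ by a change of trivializations, then $c(g)=c(g')$.*

*Proof.* Use the notation of (2), and let $A$ be the index poset. On the product poset $A\times[1]$ define, for $\alpha\le\beta$ and over $U_{\alpha\beta}$,
$$H^{(\alpha,0)(\beta,0)}=F^{\alpha\beta},\qquad H^{(\alpha,0)(\beta,1)}=T^\alpha E^{\alpha\beta},\qquad H^{(\alpha,1)(\beta,1)}=E^{\alpha\beta}.\tag{4}$$
For triples with second coordinates $000$, $001$, $011$, $111$, take the coherence isomorphisms to be
$$\psi,\qquad(1\cdot\phi)\circ(\tau\cdot1),\qquad1\cdot\phi,\qquad\phi,$$
respectively, with $\tau^{\alpha\alpha}$ the unit isomorphism.

Condition (1) for quadruples of type $0000$ is (1) for $\psi$. For types $0011$, $0111$ and $1111$ it follows from (1) for $\phi$. For type $0001$ it follows from (2) together with (1) for $\phi$.

After embedding the entries of the matrices $T^\alpha E^{\alpha\beta}$, the cocycle $H$ is a simplicial homotopy $U_\bullet\times\Delta[1]\to Z^n$ between the two bundles. Hence $|g|\simeq|g'|$. The classes $c(g)$ and $c(g')$ are obtained by precomposing these maps with the same map $qf_{\mathrm{id},\lambda}:Y\to|U_\bullet|$. ∎

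Thus, for every CW complex $Y$, taking $c$ of an embedded form gives a well-defined natural map
$$c:2\mathrm{Vect}_n(Y)\to[Y,M_n].$$
It takes Whitney sums to sums in $M$, as one sees by using the same partition of unity for both summands.

Now let $X$ be a finite CW complex. Since $q$ is a homotopy equivalence, Proposition 2(b) shows that $c$ is surjective.

Suppose that $c(E)=c(E')$. By Proposition 2(a), the bundles $E$ and $E'$ are equivalent to pullbacks $f^*u$ and $f'^*u$. By Proposition 2(b) we have $qf\simeq qf'$, so $f\simeq f'$. Pull $u$ back along a homotopy and apply Proposition 3. This gives $f^*u\approx f'^*u$, so $c$ is injective.

This proves the first bijection of (A). The second follows by treating each component of $X$ separately. ∎

## 4. Proof of (B)

The monoid $M$ is homotopy commutative. Indeed, take $T$ in (4) to be the permutation matrix exchanging two blocks. Multiplying by $T$ only rearranges entries, so (4) gives a simplicial homotopy between the two block sum maps $Z^n\times Z^m\to Z^{n+m}$.

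Each $M_n$ is connected, so (F3) applies. We stabilize by block sum with the trivial rank one cocycle. Write $K^\circ$ for the identity component of $K$, and write the group law of $[-,K]$ additively.

Let $j_n:M_n\to M_n^+$ be the plus construction. By (F2) and homotopy extension, stabilization extends to maps $M_n^+\to M_{n+1}^+$.

**Lemma 6.** *There are maps $k_n:M_n^+\to K^\circ$ with $k_nj_n\simeq\iota-n$ that induce a bijection*
$$\operatorname*{colim}_n\,[X,M_n^+]\cong[X,K^\circ]$$
*for every finite CW complex $X$.*

*Proof.* We first show that $\pi_1\operatorname{Tel}M_n^+$ is abelian. Since $Z^n_0$ is a point, $\pi_1M_n$ is generated by one loop for each component of $Z^n_1$. These components correspond to the nonnegative integer matrices $D$ of determinant $\pm1$. The 2-simplices show that multiplication of these loops corresponds to multiplication of matrices.

Let $n\ge2$. The even permutation matrices of size $3n$ form a perfect group, so they become trivial in $\pi_1M_{3n}^+$. The cyclic permutation of three blocks of size $n$ is even. It conjugates $D\oplus1\oplus1$ to $1\oplus D\oplus1$, which commutes with every $D'\oplus1\oplus1$. Hence $\pi_1M_n$ has abelian image in $\pi_1M_{3n}^+$. Since $\pi_1M_n\to\pi_1M_n^+$ is onto, the claim follows.

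The map $\operatorname{Tel}M_n\to\operatorname{Tel}M_n^+$ is acyclic by the homological criterion in (F2). The map $\operatorname{Tel}M_n\to K^\circ$ is acyclic by (F3). Both targets have abelian fundamental group. By (F2), each map factors uniquely up to homotopy through the other. Therefore $\operatorname{Tel}M_n^+\simeq K^\circ$, compatibly with the maps from $\operatorname{Tel}M_n$. Compactness of $X$ finishes the proof. ∎

Both sides of (B) split over the components of $X$, so assume that $X$ is connected. The total space of every acyclic fibration over $X$ is then path connected. Write $G(Y)=\mathrm{Gr}(2\mathrm{Vect}(Y))$.

### The homomorphism

For an acyclic fibration $a:Y\to X$, let $\gamma:\Gamma=|\mathrm{Sing}\,Y|\to Y$ be the natural CW approximation. By (F2), the map $(a\gamma)^*:[X,K]\to[\Gamma,K]$ is an isomorphism. For a bundle $E$ on $Y$, define $\Theta[E]\in[X,K]$ by
$$(a\gamma)^*\,\Theta[E]=\iota\circ c(\gamma^*E).$$

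These classes commute with one another because $M$ is homotopy commutative. The definition is additive and compatible with maps over $X$. It therefore gives a homomorphism
$$\Theta:\operatorname*{colim}_{Y\to X}G(Y)\to[X,K].$$
Naturality of $c$ shows that $\Theta$ is natural in $X$, and that $\Theta[E]=\iota\circ c(E)$ when $a=\mathrm{id}$.

### Surjectivity

For a map $e:X\to M_n^+$, form the homotopy pullback
$$P_e=\{(x,b,\omega):\ x\in X,\ b\in\|Z^n\|,\ \omega\text{ a path from }j_nq(b)\text{ to }e(x)\}.$$
The projection $P_e\to X$ is a fibration. Its fibres are the homotopy fibres of $j_nq$, so it is acyclic. Let $E_e$ be the pullback of $u$ to $P_e$. Proposition 2(b) and the paths $\omega$ give
$$\Theta[E_e]=[k_ne]+n.$$
The trivial rank one bundle maps to $1$. By Lemma 6, every element of $[X,K]$ has the form $[k_ne]+m$ with $m\in\mathbb Z$. Hence $\Theta$ is onto.

### Injectivity

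Let $\xi$ be an element of the colimit with $\Theta\xi=0$.

*Step 1: $\xi$ is represented by $[f^*u]-[f'^*u]$ on an acyclic fibration whose total space has CW type.*

By the Künneth theorem, finite fibre products of acyclic fibrations over $X$ are acyclic fibrations. So $\xi$ is represented by some $\eta\in G(Y)$. On the CW approximation $\Gamma$ of $Y$, Lemma 1 lets us write $\gamma^*\eta$ as a difference of two bundles. By Proposition 2(a), both may be taken to be pullbacks of universal bundles.

Let $Y'$ be the space of pairs $(w,\omega)$, where $w\in\Gamma$ and $\omega$ is a path in $Y$ starting at $\gamma(w)$. The projection $r:Y'\to\Gamma$ is a homotopy equivalence. The endpoint map $\mathrm{ev}_1:Y'\to Y$ is a fibration and a weak equivalence. Thus $a\circ\mathrm{ev}_1$ is an acyclic fibration, and $\mathrm{ev}_1^*\eta$ represents $\xi$.

The composite $Y'\times[0,1]\to Y'\to X$ is also an acyclic fibration, and its two end inclusions are maps over $X$. Hence the two end restrictions of any element of $G(Y'\times[0,1])$ agree in the colimit. Apply this to the pullback of $\eta$ along the evaluation map $Y'\times[0,1]\to Y$. It follows that $\xi$ is also represented by $\mathrm{ev}_0^*\eta=r^*\gamma^*\eta$, which has the required form.

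*Step 2: after stabilization, both bundles are pulled back from one $P_e$.*

Rename the fibration of Step 1 as $a:Y\to X$. Since $\Theta\xi=0$ and $\pi_0K=\mathbb Z$ records rank, the two bundles have the same rank $n$. By (F2) there are maps $e,e':X\to M_n^+$ with
$$j_nqf\simeq ea,\qquad j_nqf'\simeq e'a.\tag{5}$$
By Proposition 2(b), the equation $\Theta\xi=0$ says that $[k_ne]=[k_ne']$. By Lemma 6, the maps $e$ and $e'$ become homotopic in $M_N^+$ for some $N\ge n$.

Stabilization $Z^n\to Z^N$ is a simplicial map. By (3), its fat realization pulls the rank $N$ universal bundle back to $u\oplus1_{N-n}$. The trivial bundle $1_{N-n}$ on any ordered cover is a refinement of the bundle with one chart. So stabilizing both $f$ and $f'$ does not change $[f^*u]-[f'^*u]$. We may therefore assume that $e=e'$ in (5).

The two homotopies in (5) now define two maps $Y\to P_e$ over $X$. They pull $E_e$ back to $f^*u$ and $f'^*u$ respectively. In the colimit,
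$$\xi=[E_e]-[E_e]=0.$$
Thus $\Theta$ is injective, and (B) is proved. ∎
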